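# Quantized wave packets in random potentials: expansion without a final halt

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered quantum walk with a step-like nonlinearity has been proposed as a model of $N$ interacting particles. Its wave packets were predicted to expand logarithmically and then halt at a size $\sim N\xi$, where $\xi$ is the localization length. We prove that (i) for every interaction ramp the nonlinearity acts at arbitrarily late times, and (ii) with arbitrarily weak noise in the ramp the width of the packet is unbounded. For stationary noise there is also no interacting steady state of finite size. We then compute (iii) the thermal waiting time between interaction events at inverse filling $x$. It was predicted to diverge at $x\sim\xi$, but it is finite for all $x$ and grows as $\exp[(\xi/4+o(1))\ln^2x]$. Heuristically, this implies that the late expansion is faster than any power of $\ln t$.

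***Introduction.***— A particle in a one-dimensional random potential remains within a distance of order $\xi$ from its starting point [1]. With a mean-field nonlinearity, simulations show subdiffusive escape [2,3]. Rigorous bounds for a related chain indicate, however, that accessible times may miss the asymptotic behavior [4].

Mallick and Flach [5] studied the effect of a finite particle number $N$ in a discrete-time quantum walk (DTQW). They discretized the nonlinear term, so that a site interacts only while it holds at least a fraction $1/N$ of the norm. From simulations and a rate equation they concluded that the width $r$ grows as $(N/2)\ln t$. The growth was found to stop at $r\sim N\xi$, where fluctuations should no longer reach the threshold.

Here we show that the packet never becomes that dilute everywhere. The interaction leaves local densities unchanged, and the linear motion is recurrent. Each interaction event therefore guarantees another one, and the packet keeps an interacting core. Weak noise in the interaction strength makes this core mobile.

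Two earlier results are related. Energy conservation can force a core to persist in the nonlinear Schrödinger chain [6], but our walk has no conserved energy. Noise at a fixed site of a localized chain produces logarithmic spreading (see [7] and references therein). Our noise acts only above the threshold, so the main task is to show that it cannot switch itself off.

***DTQW.***— Each site $n\in\mathbb Z$ carries a spinor $\psi_n=(\psi_{n,\sigma},\psi_{n,\bar\sigma})$ with density $\rho_n=|\psi_n|^2$. One time step applies the coins

$$C(\phi_n)=\begin{pmatrix}c&se^{i\phi_n}\\-se^{-i\phi_n}&c\end{pmatrix},\qquad c=\cos\theta,\quad s=\sin\theta,\quad 0<\theta<\frac\pi2,\tag{1}$$

and then moves the $\sigma$ component to the right and the $\bar\sigma$ component to the left. The linear walk $U$ has $\phi_n=\zeta_n$, with independent uniform phases $\zeta_n$. Its localization length is $\xi=-1/\ln c$ [8].

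As in [5], the initial state is $\psi_n(0)=\delta_{n0}(1,i)/\sqrt2$, so the packet alternates between the even and odd sublattices. Its width is defined by $r^2=\langle n^2\rangle-\langle n\rangle^2$, with averages taken over $\rho_n$.

We use a theorem of Joye and Merkli [9]. For a fixed coin followed by independent uniform phases on its two outputs, the spectrum is almost surely pure point, and finitely supported states have bounded moments for all times. A diagonal gauge transformation turns that walk into $U$, with $\zeta_{n+1}-\zeta_n$ equal to the sum of the two phases on the bond $(n,n+1)$.

***Ramping.***— Reference [5] uses the interaction strength $\gamma(t)=\gamma t^\nu$. We allow any ramp that is independent of the disorder, and write $\beta_t=\gamma(t)/N$.

We call the ramp *noisy* if the $\beta_t$ are independent and, for some $p>0$ and all large $t$, the law of $\beta_t$ modulo $2\pi$ is at least $p$ times Lebesgue measure. One example is $\gamma t^\nu+\eta_t$, with independent Gaussian $\eta_t$ of any fixed positive variance. Another, for $\nu>0$, is $\gamma t^\nu(1+\eta_t)$, with $\eta_t$ uniform in an arbitrarily small interval. The noise is a single number per time step, common to all sites.

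***Quantization and its long-time consequences.***— For an integer $N\ge3$, the model of [5] has

$$\phi_n(t)=\zeta_n+\beta_tk_n,\qquad k_n=\lfloor N\rho_n(t)\rfloor .\tag{2}$$

A site is *occupied* if $k_n\ge1$. An *event* is a time at which some site is occupied. The evolution is a kick followed by a linear step:

$$\psi(t+1)=UK^k_{\beta_t}\psi(t),\qquad (K^k_\beta\psi)_n=C(\zeta_n)^{-1}C(\zeta_n+\beta k_n)\psi_n .\tag{3}$$

The kick preserves every $\rho_n$.

**Theorem 1.** *For every ramp, almost surely, the linear orbit of the state left by each event exceeds $\rho_n=1/N$ at some site. In particular, events occur at arbitrarily late times.*

**Theorem 2.** *For every noisy ramp, $\limsup_{t\to\infty}r(t)=\infty$ almost surely.*

One might still expect fluctuations around an interacting steady state of size $N\xi$. No such state exists.

**Theorem 3.** *Let the $\beta_t$ be independent and identically distributed, with a positive density modulo $2\pi$. For any disorder, every stationary distribution on normalized states with $\mathbb E\sum_nn^2\rho_n<\infty$ is carried by states whose linear orbit has $\rho_n\le1/N$ at all sites and times.*

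By Theorem 1, the packet is never in one of these states.

The rate equation of [5] assumes linear motion between events and a Gibbs state. In that state the components on the populated sublattice are independent complex Gaussians of variance $1/\mu$, with $\mu\approx2r$. Put $x=\mu/N$. Under the same assumptions, let $T$ be the mean time from an event at site $0$ until that site is next occupied. The estimate in [5] is $T\approx e^x$, with a divergence at $x\sim\xi$.

**Theorem 4.** *For all $x$, $T\le 2e^x/(1+x)$. As $x\to\infty$ at fixed $\theta$,*

$$\frac{\ln T}{\ln^2x}\longrightarrow\frac\xi4\quad\text{in probability over the disorder.}\tag{4}$$

***Derivation.***— We first record two properties of the coin. We have $C(\phi)=c+s\cos\phi\,J_1+s\sin\phi\,J_2$, with anticommuting quaternion units $J_1,J_2$. Hence, for $\chi\neq0$, the vectors $C(\zeta)^{-1}C(\zeta+\phi)\chi$ span a real three-dimensional subspace of $\mathbb C^2$.

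Moreover, the matrices $C(\zeta)^{-1}C(\zeta+\phi)$ generate $SU(2)$ as a closed semigroup. That semigroup is a compact group. Its identity component contains this curve of matrices, so it is neither trivial nor a circle.

**A. Recurrence (Theorem 1).** Since $U$ has pure point spectrum, every linear orbit returns arbitrarily close to its starting point [10]. Suppose an event has a site with $\rho_n>1/N$. The kicked state has the same $\rho_n$, so its linear orbit exceeds the threshold again, and another event must follow. As $t=0$ is an event, it remains to exclude equality at the threshold.

Fix the ramp and the values of all $k_n$ before time $t$, for which there are finitely many choices. Then $\rho_n(t)$ is a trigonometric polynomial in the disorder. If it is nonconstant, it takes any given value with probability zero.

For $n=\pm t\neq0$ we have $\rho_n=c^{2t-2}(1\mp\sin2\theta\sin\phi_0)/2$, which is nonconstant. Next let $t\ge3$ and $-t+2\le n\le0$, with $n+t$ even. Positive $n$ are treated in the same way.

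Exactly one path from $0$ to $n$ reaches the site $M=(t+n)/2\ge1$, and it arrives as a left-mover. Thus

$$\psi_{n,\bar\sigma}(t)=Ae^{-i\zeta_M}+B,$$

where $A\not\equiv0$, and $A$, $B$ and $\psi_{n,\sigma}(t)$ do not depend on $\zeta_M$. Exactly one path contributing to $B$ reaches $M'=(n-t)/2+1\le-1$. It turns at $M'$ and again at $n+1$. It is the only term of $B$ containing $\zeta_{M'}$, so $B\not\equiv0$. The cross term makes $\rho_n(t)$ nonconstant.

The only remaining case with $t\geq1$ is $\rho_0(2)=s^2$. If this equals $1/N$, then $\rho_2+\rho_{-2}\ge2/N$, and almost surely one of these two densities exceeds $1/N$. ∎

**B. Eigenmodes.** For a solution of $Uu=\lambda u$ with $|\lambda|=1$, let $R_n=u_{n+1,\sigma}$ and $L_n=u_{n,\bar\sigma}$ be the amplitudes on bond $n$. They satisfy

$$\begin{pmatrix}R_n\\L_n\end{pmatrix}=\frac1c\begin{pmatrix}\bar\lambda&se^{i\zeta_n}\\se^{-i\zeta_n}&\lambda\end{pmatrix}\begin{pmatrix}R_{n-1}\\L_{n-1}\end{pmatrix}.\tag{5}$$

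This matrix has determinant one and conserves $|R_n|^2-|L_n|^2$. A nonzero solution that decays on a given side is therefore unique up to a factor, and has $|R_n|=|L_n|\ne0$. Define the weight $w(n)=2|R_n|^2$ and the phase $q_n=\bar\lambda e^{i\zeta_n}L_n/R_n$. Then

$$\frac{w(n)}{w(n-1)}=\frac{c^2}{|1-sq_n|^2},\qquad \frac{u_{n,\bar\sigma}}{u_{n,\sigma}}=\frac{ce^{-i\zeta_n}q_n}{1-sq_n},\qquad q_{n-1}=\bar\lambda^2e^{i(\zeta_{n-1}-\zeta_n)}\frac{q_n-s}{1-sq_n}.\tag{6}$$

Normalized eigenvectors come in pairs $u_n$, $(-1)^nu_n$, with eigenvalues $\pm\lambda$ and the same $w$ and $q$. We call such a pair a *mode* $\alpha$ and pick one member $u_\alpha$. The restrictions $v_\alpha$ of $\sqrt2u_\alpha$ to either sublattice form an orthonormal basis there, with $U^2v_\alpha=\lambda_\alpha^2v_\alpha$. Also $\sum_nw_\alpha(n)=\sum_\alpha w_\alpha(n)=1$.

Adding $\delta$ to all $\zeta_n$ with $n\le\ell$ preserves the law of the disorder. Rephasing the $\sigma$ components on those sites turns the resulting walk into

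$$U_\delta=e^{i\delta\Pi}U,\tag{7}$$

where $\Pi$ projects on the component $R_\ell$. This gauge transformation leaves $\lambda$, all $w(n)$, and $q_n$ for $n\neq\ell$ unchanged.

The first lemma uses spectral averaging [11]. Random-walk descriptions of this kind are known for Anderson eigenvectors [12].

**Lemma 1.** *Draw the disorder, and then a mode $\alpha$ with probability $w_\alpha(\ell)$. For either sign, $\frac12\ln[w_\alpha(\ell)/w_\alpha(\ell\pm m)]$ is distributed as a sum $S_m$ of $m$ independent copies of $\ln(|1-se^{i\vartheta}|/c)$, with $\vartheta$ uniform. The summands are bounded and have mean $1/\xi$.*

*Proof.* Give $\lambda_\alpha$ a random sign. At fixed disorder its law is then the spectral measure of the component $R_\ell$. For $j\ge1$, the $j$th moment of this measure for $U_\delta$ is a polynomial in $e^{i\delta}$ without constant term. Averaging over $\delta$ shows that $\lambda$ is uniform and independent of $(\zeta_n)_{n>\ell}$.

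To the right of $\ell$, the eigenvector is the decaying solution of (5). For that solution $L_n/R_n$ depends only on $\lambda$ and $\zeta_{n+1},\zeta_{n+2},\dots$. The factor $e^{i\zeta_n}$ therefore makes the $q_n$, $n>\ell$, independent and uniform. Now apply (6), noting that $\ln|1-se^{i\vartheta}|$ has mean zero. The left side follows by reflection symmetry. ∎

**Lemma 2.** *Almost surely, the sequences $w_\alpha$ of distinct modes are linearly independent on every half-line.*

*Proof.* Almost surely, the disorder contains arbitrarily accurate copies of every finite pattern arbitrarily far to the right. Suppose that finitely many $w_\alpha$ satisfy a linear relation on a right half-line, with all coefficients nonzero.

Fix $\tau$ and choose $n_j\to\infty$ such that $\zeta_{n_j+n}\to-n\tau$ for each $n\ge0$. Divide the relation by $\max_\alpha w_\alpha(n_j)$ and pass to a subsequence. This gives a nontrivial relation among the weights $\tilde w_\alpha$ of nonzero solutions with $|R|=|L|$ for the pattern $\zeta_n=-n\tau$.

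For this pattern, (5) has constant coefficients in the variables $e^{in\tau/2}R_n$ and $e^{-in\tau/2}L_n$. Its eigenvalues $\kappa_\alpha^{\pm1}$ satisfy

$$(\kappa_\alpha+\kappa_\alpha^{-1})^2=2[1+\mathrm{Re}(\lambda_\alpha^2e^{-i\tau})]/c^2 .$$

For all but finitely many $\tau$, the numbers $1$ and $\kappa_\alpha^{\pm2}$ are all distinct. Each $\tilde w_\alpha(n)$ is a combination of $1$ and $\kappa_\alpha^{\pm2n}$, so every $\tilde w_\alpha$ in the relation must be constant.

By (6), a constant weight requires $q_n=s\pm ic$ for all $n\ge1$. The recursion for $q_n$ allows this for only finitely many $\tau$. Choosing $\tau$ outside these finite sets gives a contradiction. Left half-lines follow by reflection. ∎

Finite-volume nonresonance estimates for a disordered oscillator chain appear in [4]. We need the following infinite-volume statement.

**Lemma 3.** *Fix a site $n$ and a nonzero trigonometric polynomial $F$ in $m$ pairs of phases. Almost surely, $F$ does not vanish at the values $(\lambda,q_n)$ of any $m$ eigenvectors from distinct modes.*

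*Proof.* Take $n=0$ and $\ell\ne0$. Let $u,u'$ be normalized eigenvectors of $U_\delta,U_{\delta'}$, and put $z=\bar\lambda\lambda'$. Unitarity gives

$$(z-1)\langle u,u'\rangle=(1-e^{-i(\delta'-\delta)})\,z\,\bar R_\ell R'_\ell .$$

Summing the unitarity relation of the coins over the half-line that does not contain $\ell$ gives

$$(z-1)\sum_{n<0}(\bar R_nR_n'+\bar L_nL_n')=z\bar R_0R_0'(\bar q_0q_0'-1)\qquad(\ell>0),$$

$$(z-1)\sum_{n>0}(\bar R_nR_n'+\bar L_nL_n')=\bar R_0R_0'(1-z^2\bar q_0q_0')\qquad(\ell<0).$$

Write $\varphi=\arg\lambda$ and $\vartheta=\arg q_0$. Along any sequence $(\delta',u')\to(\delta,u)$ we obtain, to first order,

$$d\varphi=\tfrac12w(\ell)\,d\delta,\qquad d\vartheta=h^\pm d\varphi\quad(\pm\ell>0).\tag{8}$$

Here $h^+=2\sum_{n<0}w(n)/w(0)>0$ and $h^-=-2\sum_{n\ge0}w(n)/w(0)<0$.

At a zero of $F$, some derivative $G$ of $\mathrm{Re}\,F$ or $\mathrm{Im}\,F$, possibly of order zero, has $G=0$ and $\nabla G\ne0$. By (8), the rate of change of $G$ with $\delta$ is

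$$D_\ell=\tfrac12\sum_{\alpha=1}^m(\partial_{\varphi_\alpha}G+h_\alpha^\pm\partial_{\vartheta_\alpha}G)\,w_\alpha(\ell).$$

Since $h^+_\alpha\ne h^-_\alpha$, Lemma 2 implies that $D_\ell\ne0$ for some $\ell$.

Now fix $G$, $\ell$ and the disorder. On the set of tuples $(\delta,u_1,\dots,u_m)$ with $G=0$ and $D_\ell\neq0$, Eq. (8) shows that $\delta$ is locally constant. This set is a separable metric space, so only countably many $\delta$ occur.

Since the shift by $\delta$ preserves the law of the disorder, such a tuple exists for $U$ with probability zero. The event is measurable, being a projection of a Borel set. A countable union over $G$ and $\ell$ completes the proof. ∎

Three almost sure consequences follow.

(a) The $\lambda_\alpha^2$ obey no multiplicative relation. By Kronecker's theorem, the closure of $\{U^{2j}\psi:j\ge0\}$ contains all states obtained from a sublattice state $\psi$ by changing the phases of its modes.

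(b) At each site, the spinors $v_\alpha(n)$ are pairwise nonparallel. By (6), parallel spinors would have equal $q_n$.

(c) A nonzero trigonometric polynomial in $(\lambda,q_0)$ vanishes at only finitely many modes, even if its coefficients depend on the disorder. To see this, take for $F$ the determinant formed from all monomials up to a given degree.

**C. Unbounded width (Theorem 2).** Fix a typical disorder. We show that, for each $r_0$, the event $\sup_tr(t)\le r_0$ has probability zero. We use Lévy's form of the Borel–Cantelli lemma: successive trials with conditional success probability bounded below almost surely succeed infinitely often.

*Step 1: the center stays bounded.* The clean walk $U_0$, with $\zeta\equiv0$, has quasienergies $\pm\arccos(c\cos k)$, which are analytic and nonlinear in the momentum $k$. By stationary phase, $\max_n\rho_n(U_0^m\psi)\to0$ as $m\to\infty$. The convergence is uniform on the compact set of normalized states with $r\le r_0$ and $|\langle n\rangle|\le1$. On the other hand, $r\le r_0$ implies $\max_n\rho_n\ge3/(16r_0+4)$ by Chebyshev's inequality.

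Hence there are $m$ and $\epsilon$ with the following property. Suppose the center is within $1$ of a site $n_0$, with $|\zeta_n|<\epsilon$ for $|n-n_0|\le1/\epsilon$. If the next $m$ values of $\beta_t$ lie within $\epsilon$ of zero modulo $2\pi$, then $r$ exceeds $r_0$.

There are infinitely many widely separated sites $n_0$ of this kind in each direction, and the center moves by at most $1$ per step. An unbounded center would thus provide infinitely many trials, each with success probability at least $(2p\epsilon)^m$. So $\sum_nn^2\rho_n(t)$ is bounded.

*Step 2: the limit set.* The trajectory is now precompact, and only finitely many configurations $k$ occur. Let $\Omega$ be its compact set of limit points.

Take a ball from a countable base, a configuration $k$ and a rational arc. If the ball is visited infinitely often with configuration $k$, then $\beta_t$ lies in the arc at infinitely many of these visits. Consequently, if $\psi(t_j)\to\psi$ with a fixed configuration $k$, then $UK^k_\beta\psi\in\Omega$ for every $\beta$.

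Taking $\beta=0$ gives $U\Omega\subset\Omega$. By (a), $\Omega$ is invariant under changes of mode phases. By recurrence, $K^k_\beta\psi\in\Omega$ as well.

*Step 3: some state in $\Omega$ has a density strictly above $1/N$.* Suppose not. By Theorem 1 there is a limit point $\psi$ approached with a fixed $k\ne0$. Every occupied site then has $k_n=1$ and limiting density $1/N$. Put

$$\chi=K^k_\beta\psi,\qquad z_\alpha=\langle v_\alpha,\chi\rangle,\qquad y_{\alpha n}=\langle v_\alpha(n),\chi_n\rangle .$$

At an occupied site, changing the phase of $z_\alpha$ cannot increase $\rho_n$. The derivative with respect to that phase must vanish, so

$$\mathrm{Im}(z_\alpha\bar y_{\alpha n})=0\quad\text{for all }\alpha\text{ and }\beta.\tag{9}$$

Suppose first that only one site $n$ is occupied. Then $z_\alpha=y_{\alpha n}+b_\alpha$, where $b_\alpha$ are the amplitudes of $\psi$ with site $n$ removed. They do not depend on $\beta$. Equation (9) becomes $\mathrm{Im}\langle\chi_n,b_\alpha v_\alpha(n)\rangle=0$.

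The spinors $\chi_n$ span three real dimensions, so all the vectors $b_\alpha v_\alpha(n)$ lie on one real line. By (b), at most one of them is nonzero. Their sum is zero, so all $b_\alpha$ vanish. This gives $\rho_n=1$, a contradiction.

Suppose next that two sites $n<m$ are occupied. For $\beta\notin2\pi\mathbb Z$, the vector $\chi-\psi$ is nonzero and finitely supported. By (5), its overlap with $v_\alpha$ is a nonzero factor times a nonzero trigonometric polynomial in $(\lambda,q_0)$. By (c), for all but finitely many $\alpha$ the function $z_\alpha(\beta)$ is not identically zero, and so has isolated zeros.

For these $\alpha$, Eq. (9) gives $\mathrm{Im}(y_{\alpha n}\bar y_{\alpha m})=0$ for all $\beta$. Up to a positive factor, this expression is again a trigonometric polynomial in $(\lambda,q_0)$. By (c) it vanishes for every $\alpha$.

Multiply $y_{\alpha n}\bar y_{\alpha m}=\bar y_{\alpha n}y_{\alpha m}$ by $\lambda_\alpha^{m-n}$ and sum over $\alpha$. The two sides become the amplitudes for propagating from $n$ to $m$, and from $m$ to $n$, in $m-n$ steps. Each has a single path, and therefore

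$$\overline{\chi_{m,\sigma}}\,[C(\zeta_n)\chi_n]_\sigma=\overline{\chi_{n,\bar\sigma}}\,[C(\zeta_m)\chi_m]_{\bar\sigma}.$$

Write $\psi_n=(X,e^{-i\zeta_n}Y)$, $\psi_m=(X',e^{-i\zeta_m}Y')$ and $\omega=e^{i\beta}$. For all $|\omega|=1$, the identity reads

$$\begin{aligned}&[(c^2+s^2\omega)\bar X'+sc(\bar\omega-1)\bar Y']\,(cX+s\omega Y)\\&\qquad=e^{i(\zeta_n-\zeta_m)}[sc(1-\omega)\bar X+(c^2+s^2\bar\omega)\bar Y]\,(cY'-s\bar\omega X').\end{aligned}$$

The coefficient of $\omega^2$ gives $\bar X'Y=0$. Since both spinors are nonzero, setting $\omega=1$ then gives $X'=Y=0$. The coefficient of $\bar\omega$ now gives $X\bar Y'=0$, a contradiction.

*Step 4: the core moves.* Let $\psi\in\Omega$ have $\rho_n=\rho>1/N$. Site $n$ is eventually occupied along any approximating sequence. By Step 2, the compact set

$$\{\psi_n:\ \psi\in\Omega,\ |\psi_n|^2=\rho\}$$

is invariant under all matrices $C(\zeta_n)^{-1}C(\zeta_n+\phi)$, and hence under $SU(2)$. It thus contains a spinor that the coin sends entirely to the right. Applying $U$ gives a state in $\Omega$ with $\rho_{n+1}\ge\rho$.

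By iteration, $\Omega$ contains states with density above $1/N$ at arbitrarily distant sites. This contradicts the bound on $\sum_nn^2\rho_n$. ∎

**D. Steady states (Theorem 3).** We first show that a stationary law is invariant under each kick separately. This is in the spirit of the entropy invariance principles reviewed in [13].

Let $\psi$ have a stationary law, and let $\psi'=UK^k_\beta\psi$. The moment assumption gives $\mathbb Ek_n=O(n^{-2})$, so the Shannon entropy $H(k)\le\sum_nH(k_n)$ is finite.

Form $\tilde\psi$ and $\tilde\psi'$ by adding independent complex Gaussian noise of variance $\epsilon$ to every component. The capacity bound for Gaussian channels gives a finite mutual information, $I(\psi;\tilde\psi)\le1/\epsilon$. The chain rule gives

$$I(\psi;\tilde\psi)=I(k;\tilde\psi)+I(\psi;\tilde\psi\mid k),$$

$$I(\psi';\tilde\psi')=I(\beta,k;\tilde\psi')+I(\psi';\tilde\psi'\mid\beta,k).$$

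The left sides agree by stationarity. The last terms agree because, at fixed $\beta$ and $k$, the step is unitary and preserves the added noise. Thus $I(\beta,k;\tilde\psi')\le H(k)$.

Letting $\epsilon\to0$ and using lower semicontinuity, we find $I(\beta,k;\psi')\le H(k)$. But $k$ can be read off from $U^{-1}\psi'$, so

$$I(\beta,k;\psi')=H(k)+I(\beta;\psi'\mid k).$$

The last term must vanish. Since $\beta$ is independent of $k$, it is independent of $\psi'$.

The law of $K^k_\beta\psi$ is therefore the same for almost every $\beta$. By continuity it is the same for all $\beta$, including $\beta=0$. The stationary law is thus invariant under every kick and under $U$. In particular, $\psi_n$ is isotropic in $\mathbb C^2$ on the event $\rho_n\ge1/N$.

Let $f_n=\mathbb P(|\psi_{n,\sigma}|^2>1/N)$. Isotropy gives $f_n=\mathbb E[1-1/(N\rho_n)]_+$. It also shows that the right-moving output of site $n$ has squared modulus above $1/N$ with probability $f_n$. That output is $\psi'_{n+1,\sigma}$, so $f_{n+1}=f_n$.

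Since $\sum_nf_n\le N$, all $f_n$ vanish. Hence $\rho_n\le1/N$ almost surely, and invariance under $U$ extends this to the whole linear orbit. ∎

**E. Waiting time (Theorem 4).** The Gibbs state is invariant under $U^2$ and under the kicks. Let $E=\{\rho_0\ge1/N\}$, so that $\mathbb P(E)=(1+x)e^{-x}$. Let $\hat E$ be the set of states whose linear orbit ever enters $E$. Kac's recurrence formula [14] gives

$$T=2\,\mathbb P(\hat E)/\mathbb P(E),\tag{10}$$

which proves the first claim. The estimate $T\approx e^x$ amounts to setting $\mathbb P(\hat E)\approx1$. We now compute this probability.

Put $a_\alpha=\sqrt{w_\alpha(0)}$ and $\mathcal N(y)=\#\{\alpha:a_\alpha\ge e^{-y}\}$. We claim that, averaged over the disorder,

$$\mathbb E|\mathcal N(y)-2\xi y|=o(y).\tag{11}$$

Write $\mathcal N(y)=\sum_\ell X_\ell$, where $X_\ell=\sum_\alpha w_\alpha(\ell)\mathbf 1[a_\alpha\ge e^{-y}]\in[0,1]$. Lemma 1 and $w_\alpha(\ell)\le1$ give $\mathbb EX_\ell\le\mathbb P(S_{|\ell|}\le y)$. By Hoeffding's inequality, the sum of these bounds over $|\ell|>(1+\epsilon)\xi y$ tends to zero.

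For $|\ell|\le(1-\epsilon)\xi y$, with the mode drawn as in Lemma 1,

$$1-\mathbb EX_\ell\le\mathbb P\big(S_{|\ell|}>(1-\epsilon/2)y\big)+\mathbb P\big(w_\alpha(\ell)<e^{-\epsilon y}\big).$$

Both terms tend to zero uniformly in $\ell$, the second because the law of $w_\alpha(\ell)$ does not depend on $\ell$. The remaining bonds contribute at most $4\epsilon\xi y+O(1)$. This proves (11), and also shows that $\sum_\alpha a_\alpha<\infty$ almost surely.

For any constant $B>0$,

$$\sum_\alpha\ln(1+B\sqrt x\,a_\alpha)=\int_0^\infty\frac{\mathcal N(y)\,dy}{1+e^y/(B\sqrt x)},\qquad \sum_\alpha\ln_+\frac{\sqrt x\,a_\alpha}2=\int_0^{\ln(\sqrt x/2)}\mathcal N(y)\,dy.\tag{12}$$

By (11), both sums are $(\xi/4+o(1))\ln^2x$ in mean. We bound $\ln T$ between them. In the Gibbs state,

$$\sqrt\mu\,(U^{2j}\psi)_0=\sum_\alpha\lambda_\alpha^{2j}g_\alpha v_\alpha(0),$$

with independent standard complex Gaussians $g_\alpha$.

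*Upper bound.* For a spinor $\chi$, let $Z(\chi)=\sum_\alpha|g_\alpha|\,|\langle\chi,v_\alpha(0)\rangle|$. On $\hat E$, the supremum of this seminorm over unit spinors is at least $\sqrt x$. Take a $1/x$-net of the unit sphere with at most $(3x)^4$ points. At some point of the net, $Z\ge y_0=(1-1/x)\sqrt x$.

For unit $\chi$ we have $\sum_\alpha|\langle\chi,v_\alpha(0)\rangle|^2=1$. By (6), $|v_\alpha(0)|/a_\alpha$ is bounded in terms of $\theta$. Apply Chernoff's bound with parameter $2y_0$, using $\mathbb Ee^{u|g|}\le(1+\sqrt\pi u)e^{u^2/4}$ for $u\ge0$. This gives, with $B=B(\theta)$,

$$\mathbb P(\hat E)\le(3x)^4e^{2-x}\prod_\alpha(1+B\sqrt x\,a_\alpha).$$

Equations (10) and (12) yield the upper bound in (4).

*Lower bound.* Keep the $d$ modes with $\sqrt x\,a_\alpha\ge2$. Let $a\in\mathbb R^d$ be the vector of their $a_\alpha$, and put $b=|a|\le1$. The $\bar\sigma$ component of $v_\alpha(0)$ has modulus $a_\alpha$. By (a), the state belongs to $\hat E$ whenever the sum of $a_\alpha|g_\alpha|$ over these modes exceeds $\sqrt x$.

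Substitute $|g_\alpha|=\sqrt x\,a_\alpha/b^2+h_\alpha$. Let $h$ range over an open box with a corner at zero, one edge of length $(xd)^{-1/2}$ along $a$, and orthogonal edges of length $d^{-1/2}$. In this box the required inequality holds. Also $|h|\le1$, so

$$2|g_\alpha|\ge\sqrt x\,a_\alpha,\qquad \sum|g_\alpha|^2\le x/b^2+2/b+1 .$$

Integrating the density $\prod2|g_\alpha|e^{-|g_\alpha|^2}$ over the box and using (10), we find

$$\ln T\ge\sum_\alpha\ln_+\frac{\sqrt x\,a_\alpha}2-x(b^{-2}-1)-\frac2b-\frac d2\ln d-O(\ln x).$$

By (11), both $d$ and

$$x(1-b^2)\le x\int_{\ln(\sqrt x/2)}^\infty2e^{-2y}\mathcal N(y)\,dy$$

have mean $O(\ln x)$. All correction terms are therefore $o(\ln^2x)$ in probability, and (12) completes the proof. ∎

***Discussion.***— Equation (10) shows where the logarithmic law applies. While a typical site can reach the threshold, $\mathbb P(\hat E)\approx1$, and one recovers the waiting time used in [5]. In a more dilute packet most sites cannot reach it, but the site of the last event still can. That site only has to wait until its $O(\xi\ln x)$ relevant modes rephase. This is a recurrence time of the packing type studied for general quantum systems in [15].

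The following estimate is heuristic. In the Gibbs state, an event sends enough norm to occupy the right neighbor with probability exactly $1/(1+x)$. This suggests that the number of events needed to double the width is only a power of $r$. If the packet stays near a Gibbs state and typical sites control the waiting time, Eq. (4) gives

$$\ln(r/N)\simeq2\sqrt{\ln t/\xi}.\tag{13}$$

This growth is faster than any power of $\ln t$ and slower than any power of $t$. Rare regions of weak localization may change the factor $2$.

The noise in Theorem 2 cannot be dropped for every ramp. Take a constant $\beta$, odd $N$ and $\theta$ close to $\pi/2$. Let $U'$ be the linear walk with the phases of (2) frozen at $k_0=N-1$, $k_{\pm1}=(N-1)/2$ and all other $k_n=0$. Its phases are again independent and uniform.

As $c\to0$, we have $\mathbb E(c/|1-se^{i\vartheta}|)^{1/2}\to0$. By Lemma 1, with probability close to one, $U'$ has modes concentrated almost entirely on each of the bonds $-1$ and $0$. It then keeps the norm on each of these bonds near $1/2$ forever. By part A, $\rho_0<1$ for $t\geq2$ almost surely, so the frozen values of $k$ are self-consistent and $r$ is bounded. This trapped packet interacts at every step, unlike the dilute final state proposed in [5].

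Three questions remain open. We have not proved (13). Theorem 2 gives no rate, and does not show that $r$ is large at typical times. For the noise-free ramps $\gamma t^\nu$ with $\nu>0$, we prove that interactions continue, but not that the width is unbounded. Our results do not conflict with the finite-time data of [5], whose plateau at $r\approx70$ for $N=24$ corresponds to only $x\approx6$.

***Conclusion.***— Discretizing the nonlinearity does not make an Anderson-localized wave packet stop interacting. Recurrence preserves an interacting core for every ramp, and arbitrarily weak noise in the ramp makes the width unbounded. The thermal waiting time that was expected to diverge at $r\sim N\xi$ remains finite, with the sharp asymptotics (4). These statements concern the discretized wave model, so a halt of the true quantum $N$-body cloud would need a mechanism that this model does not capture.

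**References**

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] A. S. Pikovsky and D. L. Shepelyansky, Phys. Rev. Lett. **100**, 094101 (2008).

[3] I. Vakulchyk, M. V. Fistul, and S. Flach, Phys. Rev. Lett. **122**, 040501 (2019).

[4] W. De Roeck, F. Huveneers, and O. A. Prośniak, arXiv:2308.10572 and arXiv:2308.11243.

[5] A. Mallick and S. Flach, *Logarithmic expansion of many-body wave packets in random potentials*, arXiv:2107.09385.

[6] G. Kopidakis, S. Komineas, S. Flach, and S. Aubry, Phys. Rev. Lett. **100**, 084103 (2008).

[7] C. Ong, T. L. M. Lezama, R. Moessner, and M. Haque, arXiv:2612.22596.

[8] I. Vakulchyk, M. V. Fistul, P. Qin, and S. Flach, Phys. Rev. B **96**, 144204 (2017).

[9] A. Joye and M. Merkli, *Dynamical localization of quantum walks in random environments*, arXiv:1004.4130, Theorem 2.1 and its corollaries.

[10] P. Bocchieri and A. Loinger, Phys. Rev. **107**, 337 (1957).

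[11] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[12] B. Rifkind and B. Virág, arXiv:1605.00118; R. Ducatez, arXiv:1711.11302.

[13] F. Ledrappier, arXiv:2602.21131.

[14] M. Kac, Bull. Amer. Math. Soc. **53**, 1002 (1947).

[15] M. Kotowski and M. Oszmaniec, arXiv:2601.10409.
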